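\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
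\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\AV}{\mathrm{AV}}
\newcommand{\CHM}{\mathrm{CHM}}
\newcommand{\tS}{\textup{(S)}}
\newcommand{\tU}{\textup{(U)}}
\newcommand{\tUo}{\textup{(U$_0$)}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Anc}{Anc}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGSp}{PGSp}

\begin{document}
\title{Motivic lifts of the canonical construction for all representations and all morphisms}
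\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical construction on a Shimura variety $\Sh_K(G,\X)$ is expected to lift to relative Chow motives, functorially in $(G,\X)$. Torzewski proved this for representations of Hodge type $\{(-1,0),(0,-1)\}$, and showed that Ancona's lift for PEL-data commutes with admissible morphisms. Using recent results on the Hodge conjecture, we prove the full statement, for all representations and all morphisms and over the reflex field, for a class of Shimura data that need not be of PEL-type or Hodge type. It contains every datum for which $G^\ad_\R$ is a product of groups $\PGSp_{2g}$, and many unitary data. We also weaken the admissibility hypothesis, and construct geometric lifts with coefficients for all data of type $A$ with connected centre, including all Shimura curves and ball quotients. For the whole class of data of abelian type, we show that the full statement is equivalent to the Hodge conjecture for abelian varieties.
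\end{abstract}

\section{Introduction}

Fix a Shimura datum $(G,\X)$ and a neat open compact $K\le G(\A_f)$, and write $S=\Sh_K(G,\X)$ for the canonical model over the reflex field $E$. As in \cite{Tor}, we always assume that the connected centre of $G$ is isogenous to the product of a $\Q$-split torus and an $\R$-anisotropic torus. Each representation of $G$ then gives a variation of Hodge structure on $S(\C)$ and lisse $\ell$-adic sheaves on $S$. This is the \emph{canonical construction}. By a \emph{motivic lift} we mean a $\ot$-functor from $\Rep(G)$ to the category $\CHM/S$ of relative Chow motives, together with an identification of its realisations with the canonical construction. The conjecture recorded in \cite[\S1]{Tor} predicts canonical motivic lifts which commute with pullback along morphisms of Shimura data.

Torzewski \cite[Thm.~1.1]{Tor} constructs a functorial lift on the subcategory $\Rep(G)^\AV$ of representations of Hodge type $\{(-1,0),(0,-1)\}$. For a datum equipped with a PEL-datum, Ancona \cite{Anc} constructs a lift $\Anc_G$ on all of $\Rep(G)$. By \cite[Thm.~1.2]{Tor}, it commutes with $f\colon (G',\X')\to(G,\X)$ when $f$ is \emph{admissible}, meaning that the standard representation of $G$ pulls back to a summand of copies of that of $G'$.

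Our first aim is to remove the restrictions on the representation and on the morphism together, for the following class of data.

\begin{definition}\label{def:tractable}
Let $(H,Y)$ be a $\Q$-simple adjoint Shimura datum such that $H_\R$ has no compact factor. It is of type
\begin{itemize}
\item[\tS] if $H_\R$ is a product of copies of $\PGSp_{2g}$, with $g\ge1$;
\item[\tU] if $H_\R\cong\prod_\tau\PU(p_\tau,q_\tau)$ with $p_\tau+q_\tau=n\ge3$, and either $n=3$ or $\min(p_\tau,q_\tau)\ge2$ for some $\tau$;
\item[\tUo] if $H=\PU(V)$ for a Hermitian space $V$ over an imaginary quadratic field which has signature $(2,1)$, $(2,2)$ or $(3,2)$, or is hyperbolic of signature $(3,3)$.
\end{itemize}
Type \tUo{} is a special case of type \tU. A Shimura datum $(G,\X)$ is \emph{tractable} if each simple factor $H$ of $G^\ad$ is of type \tS{} or \tUo, or else is of type \tU{} and the map $H^\sco\to G$ from its simply connected cover factors through $H$.
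\end{definition}

No further condition is placed on the centre. The class is closed under products. It contains all toric data, the Hilbert--Siegel data and their totally indefinite quaternionic forms, $\SO(n,2)$ for $n\le3$, the unitary and unitary similitude groups of signatures $(2,1)$, $(2,2)$ and $(3,2)$ over $\Q$, and $\PU(p,q)$ for all $p,q\ge2$.

\begin{theorem}\label{thm:main}
Every tractable Shimura datum has a canonical motivic lift
\[\mu_G^\mot\colon\Rep(G)\longrightarrow\CHM/S\]
over its reflex field, with the following properties.
\begin{enumerate}[i)]
\item For every morphism $f\colon(G',\X')\to(G,\X)$ of tractable data and neat levels with $f(K')\le K$, the square
\[
\begin{tikzcd}
\Rep(G)\ar{r}{\mu_G^\mot}\ar{d}[swap]{f^*}&\CHM/S\ar{d}{f^*}\\
\Rep(G')\ar{r}[swap]{\mu_{G'}^\mot}&\CHM/S'
\end{tikzcd}
\]
commutes up to a canonical $\ot$-isomorphism $\lambda_f$. The realisations of $\lambda_f$ are the base change isomorphisms of the canonical construction, and the $\lambda_f$ are compatible with composition. The same holds for Hecke translations.
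\item On $\Rep(G)^\AV$ it is canonically isomorphic to Torzewski's functor. If $(G,\X)$ has a PEL-datum, it is canonically isomorphic to $\Anc_G$.
\end{enumerate}
\end{theorem}

The statement on realisations in i) is the commutativity of the prism of \cite[Thm.~1.1]{Tor}. For Ancona's functor, only the source of the morphism has to be restricted.

\begin{theorem}\label{thm:anc}
Let $f\colon(G',\X')\to(G,\X)$ be any morphism of Shimura data with chosen PEL-data. If every simple factor of $G'^{\ad}$ is of type \tS{} or \tUo, then $f^*\circ\Anc_G\cong\Anc_{G'}\circ f^*$, compatibly with realisations.
\end{theorem}

This applies to the non-admissible morphism of \cite[Ex.~11.1]{Tor}, to all inclusions of special points of PEL-type, and to all morphisms out of Picard modular surfaces over imaginary quadratic fields. Theorem \ref{thm:weak} below contains both Theorem \ref{thm:anc} and \cite[Thm.~1.2]{Tor}.

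If one asks only for existence, compact factors and all signatures can be allowed.

\begin{theorem}\label{thm:typeA}
Suppose that every simple factor of $G^\ad$ is of Dynkin type $A$ or of type \tS, and that the centre of $G$ is connected. Then for some number field $F$ there is a $\ot$-functor $\Rep_F(G)\to\CHM_F/S_{\Qbar}$ lifting the canonical construction. The hypotheses hold whenever the components of $\X$ are complex balls, and in particular for every Shimura curve.
\end{theorem}

These last lifts depend on choices, and we do not claim that they are functorial or that they extend Torzewski's functor.

One would like Theorem \ref{thm:main} for all data of abelian type, and Theorem \ref{thm:anc} for all sources. We do not prove either statement. Our last result shows what they amount to.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[i)]
\item The conclusions of Theorem \ref{thm:main} hold for all Shimura data of abelian type if and only if the Hodge conjecture holds for all complex abelian varieties.
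\item Suppose that Ancona's functors commute with all morphisms, or that Torzewski's functor extends to a motivic lift for all unitary similitude groups. Then Weil classes are algebraic on all abelian varieties of Weil type, for all CM fields.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:anc} rest on two results which are at present preprints. One is the Hodge conjecture for CM abelian varieties \cite{CM}; see also Milne's report \cite{Mil26}. The other, needed only for type \tUo, is Markman's theorem on Weil classes \cite{Mar}. Theorems \ref{thm:typeA} and \ref{thm:sharp} use neither.

The method is to find a category of complex abelian motives on which the Hodge realisation is fully faithful, and which still contains the very general fibres of our motives after pullback by any morphism of tractable data. Algebraic cycles are then spread out, descended to the reflex field, and lifted to rational equivalence by O'Sullivan's theorem \cite{OS}, as in \cite{Anc,Tor}.

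Several ingredients are due to others. The auxiliary Shimura data and the weight computation of Lemma \ref{lem:class} follow Deligne \cite{Del}. With absolute Hodge classes in place of algebraic cycles, families of motives on Shimura varieties of abelian type go back to Milne \cite{Mil94}; see also \cite{Yang}. The comparison of groups in Proposition \ref{prop:full} is in the tradition of Murty, Hazama and Milne \cite{Mur,Haz,Mil99}. For powers of a single abelian variety of type \tUo{} its conclusion is contained in \cite{Pow}, and the device of multiplying by an auxiliary abelian variety is Schoen's \cite{Sch}. The descent in Section \ref{sec:typeA} is modelled on Kisin's twisting of abelian schemes \cite{Kis}. Relative motives on certain unitary Shimura varieties are constructed from auxiliary PEL-data in \cite{Liu}.

\section{Relative motives}

\begin{notation}
Let $k$ be a subfield of $\Qbar\subset\C$ and $S$ a smooth quasi-projective $k$-scheme. A property holds at a \emph{very general} point of $S(\C)$ if it holds outside countably many nowhere dense closed subvarieties of $S_\C$.

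Relative motives over $S$, and the summands $h^i(A)$ of the motive of an abelian scheme, are those of \cite{DM}. We put $h_1(A)=h^1(A)^\vee$. Consider relative motives modulo the correspondences whose $\ell$-adic class vanishes on every geometric fibre. We write $\cM(S)$ for the full subcategory of summands of finite sums of objects $h^i(A)(j)$. It is a rigid $\ot$-category. Throughout, commutativity constraints are modified by the usual sign in odd weights.

The category $\cM(\C)$ is defined in the same way over $\operatorname{Spec}\C$. By \cite{Lie,Jan} it is semisimple and Tannakian, with the Betti realisation as fibre functor.
\end{notation}

\begin{theorem}[O'Sullivan]\label{thm:OS}
There is a canonical $\ot$-functor $\cI\colon\cM(S)\to\CHM/S$ which is a section of the passage to homological equivalence. It preserves the objects $h^i(A)(j)$ and the morphisms induced by homomorphisms of abelian schemes, and it commutes with base change.
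\end{theorem}

This is \cite[Thms.~6.1.1, 6.2.5]{OS}; compare \cite[Thm.~2.6, Rem.~2.7]{Tor}. The functor sends a class to the unique symmetrically distinguished cycle above it. It therefore suffices to construct our functors and isomorphisms in $\cM(S)$.

\begin{lemma}\label{lem:etale}
Let $\pi\colon S'\to S$ be finite \'etale. Then $\pi^*$ has a two-sided adjoint $\pi_*\colon\cM(S')\to\cM(S)$, with geometric fibres $(\pi_*M)_s=\bigoplus_{s'\mapsto s}M_{s'}$. If $\pi$ is Galois with group $\Delta$, then $\pi^*$ identifies $\cM(S)$ with the category of $\Delta$-equivariant objects of $\cM(S')$.
\end{lemma}

\begin{proof}
On all relative motives, $\pi_*$ is obtained by regarding a smooth projective $S'$-scheme as an $S$-scheme. An equivariant object $M$ descends to the $\Delta$-invariant summand of $\pi_*M$. We need only check that $\pi_*$ preserves our subcategories.

The unit object is $h^2(C)(1)$ for an elliptic curve $C$, so it suffices to treat $h^i(A)$ with $i\ge1$. Let $R$ be the Weil restriction of $A$ to $S$. The canonical homomorphisms $A\to\pi^*R\to A$ give, by adjunction, morphisms $\pi_*h^i(A)\to h^i(R)\to\pi_*h^i(A)$. On a geometric fibre these are the inclusion of, and projection onto, the summand $\bigoplus_{s'}H^i(A_{s'})$ of $H^i(\prod_{s'}A_{s'})$. So their composite is the identity.
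\end{proof}

\section{Realisations and the canonical construction}

\begin{notation}
An object of $\cR(S)$ consists of a sum of polarisable variations of $\Q$-Hodge structure on $S(\C)$, a lisse $\Q_\ell$-sheaf on $S$ for each $\ell$, and comparison isomorphisms between the underlying local systems. Realisation is a faithful $\ot$-functor $r\colon\cM(S)\to\cR(S)$. It commutes with pullback, and with $\pi_*$ for finite \'etale morphisms of $k$-schemes. A morphism $r(M)\to r(N)$ is \emph{algebraic} if it lies in the image of $r$. We use the same word for morphisms between Hodge realisations of objects of $\cM(\C)$.
\end{notation}

\begin{lemma}\label{lem:spread}
Let $M,N\in\cM(S)$. A morphism $u\colon r(M)\to r(N)$ whose very general fibre is algebraic is algebraic.
\end{lemma}

\begin{proof}
By rigidity and for weight reasons we may take $M$ to be the unit and $N=h^{2p}(A)(p)$. We may also take $S$ connected. Choose a very general $s\in S(\C)$ over the generic point $\eta$. A cycle on $A_s$ with class $u_s$ specialises to a cycle with the same $\ell$-adic class over the algebraic closure of $k(\eta)$ in $\C$. This class is Galois invariant, because $u$ includes a section of a lisse sheaf on $S$. Averaging over Galois conjugates gives a cycle on $A_\eta$. The class of its closure in $A$ agrees with $u$ at $\eta$, hence everywhere.
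\end{proof}

\begin{definition}
A Tannakian subcategory $\cC\subset\cM(\C)$ is \emph{Hodge-full} if the Hodge realisation is fully faithful on it. We write $\cM^\cC(S)$ for the full $\ot$-subcategory of $\cM(S)$ whose objects have very general fibres in $\cC$.
\end{definition}

\begin{corollary}\label{cor:ff}
If $\cC$ is Hodge-full, then $r$ is fully faithful on $\cM^\cC(S)$.\qed
\end{corollary}

For $S=\Sh_K(G,\X)$ we regard the canonical construction as a single $\ot$-functor
\[\mu_G\colon\Rep(G)\longrightarrow\cR(S),\]
see \cite{Pin90,Pin92} and \cite[\S\S4, 10]{Tor}. It commutes with morphisms of Shimura data and with Hecke translations. For $V\in\Rep(G)^\AV$ there is an abelian scheme $A_V/S$, functorial in $V$ up to isogeny, with
\begin{equation}\label{eq:AV}
r(h_1(A_V))\cong\mu_G(V)
\end{equation}
\cite[Lems.~5.5, 6.1, 10.3]{Tor}. Torzewski's functor is $V\mapsto\cI(h_1(A_V))$.

We shall also use that the Mumford--Tate group $\MT(x)$ of $x\in\X$ contains $G^\der$ if $x$ lies above a very general point of $S(\C)$.

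\section{Hodge classes on abelian varieties}

The two external inputs are the following.

\begin{theorem}\label{thm:inputs}
\begin{enumerate}[i)]
\item \textup{(\cite{CM}; \cite[Thm.~2.1]{Mil26})} Every rational Hodge class on a complex CM abelian variety is algebraic.
\item \textup{(\cite{Mar}; \cite[Thm.~1.2]{Mar2})} Let an imaginary quadratic field $\cK$ act on a complex abelian variety $A$ with signature $(n,n)$. Suppose that $n=2$, or that $n=3$ and $A$ has a compatible polarisation with hyperbolic Hermitian form. Then the Weil classes $\bigwedge_\cK^{2n}H^1(A,\Q)$ are algebraic.
\end{enumerate}
\end{theorem}

For $N\in\cM(\C)$, let $\cG(N)$ be the Tannaka group of the subcategory $\langle N\rangle$ that it generates. It is reductive and contains the Mumford--Tate group $\MT(N)$. The two are equal exactly when $\langle N\rangle$ is Hodge-full. We normalise Hodge cocharacters to have weights $0$ and $1$ on $H_1$ of an abelian variety.

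\begin{construction}\label{con:basic}
Let $(H,Y)$ be of type \tS{} or \tU. By \cite[\S26]{KMRT}, $H^\sco=\SU(\fA,\sigma)$ for a simple $\Q$-algebra with involution, and isomorphisms between such groups come from isomorphisms of algebras with involution. In type \tS{} the centre $\cK$ of $\fA$ is totally real and $\sigma$ is symplectic. In type \tU{} it is a CM field and $\sigma$ is unitary. Put
\[G_H=\{g\in\fA^\times\mid g^\sigma g=\nu(g)\in\mathbb{G}_m\},\]
and let $V_H$ be $\fA$ with $G_H$ acting by left multiplication. Then $G_H^\der=H^\sco$ and $G_H^\ad=H$. The constituents of $V_{H,\C}$ under $H^\sco$ are the standard representations of the simple factors and their duals.

Each $y\in Y$ lifts to a homomorphism $h_y$ into $G_{H,\R}$ for which $V_H$ has type $\{(-1,0),(0,-1)\}$. On each real factor it is the usual Siegel or unitary homomorphism. As no real factor is compact, its Hodge cocharacter has both weights $0$ and $1$ on every constituent of $V_{H,\C}$. No other lift of the cocharacter of $y$ has this property. Hence $h_y$ is unique, and its conjugacy class is a Shimura datum with the same reflex field as $(H,Y)$.

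Let $A_y$ be the abelian variety, up to isogeny, with $H_1(A_y,\Q)=(V_H,h_y)$. The algebra $\fA$ acts on it on the right. Let
\[\fe_y\subset h_1(A_y)\ot h_1(A_y)^\vee\]
be the commutant of this action. Its realisation is $\fA$ with the conjugation action of $H$. Both $A_y$ and $\fe_y$ depend only on the isomorphism class of $(H,y)$.

The right multiplications and the pairing $(u,v)\mapsto\operatorname{Tr}_{\fA/\Q}(u^\sigma v)\in\Q(1)$ are given by divisor classes. Therefore
\begin{equation}\label{eq:lef}
\cG(h_1(A_y))\subset G_H,\qquad \cG(\fe_y)\subset H,
\end{equation}
and the first group acts on $\Q(1)$ through $\nu$.
\end{construction}

\begin{lemma}\label{lem:class}
Let $A$ be a complex abelian variety. Write $\MT(A)^\ad=\prod_iH_i$, and let $y_i$ be the components of the Hodge structure. Suppose that every $H_i$ is of type \tS{} or \tU. Then $A$ is isogenous to the product of a CM abelian variety and of simple factors of the $A_{y_i}$.
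\end{lemma}

\begin{proof}
We may assume that $A$ is simple and not CM. Put $P=\MT(A\times\prod_iA_{y_i})$, so that $P^\ad=\prod_iH_i$, and let $\xi$ be its Hodge cocharacter. The irreducible $P_\C$-constituents of $H_1(A,\C)$ are Galois conjugate, so $P^\der$ acts non-trivially on each of them.

Let $U$ be one of them, with highest weights $\lambda_\tau$ on the simple factors of $P^\ad_\C$. Write $\lambda_\tau^*$ for the dual highest weights, and take $\xi$ dominant. The largest and smallest weights of $\xi$ on $U$ differ by
\[\sum_\tau\langle\lambda_\tau+\lambda_\tau^*,\xi\rangle\le1.\]
The fundamental weight $\varpi_a$ contributes $a$ for a factor $\PGSp_{2g}$, and $\min(a,n-a,p,q)$ for a factor $\PU(p,q)$. These numbers are positive, as there are no compact factors. So exactly one $\lambda_\tau$ is non-zero, it is a fundamental weight $\varpi_a$, and both $0$ and $1$ are weights of $\xi$ on $U$.

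Let $H_i$ be the $\Q$-simple factor containing $\tau$. In type \tS{} we get $a=1$. In type \tU{} the same argument applies to the Galois conjugates of $U$, which have highest weight $\varpi_a$ or $\varpi_{n-a}$ and run through all the simple factors of $H_{i,\C}$. By the definition of type \tU, this forces $a\in\{1,n-1\}$. In both cases
\[N=\Hom_{P^\der}(V_{H_i},H_1(A,\Q))\ne0.\]

If $U'\subset V_{H_i,\C}$ is an irreducible $P_\C$-constituent which is $P^\der$-isomorphic to $U$, then $\xi$ acts on the line $\Hom_{P^\der}(U',U)$ with some weight $c$. This weight satisfies $\{0,1\}+c=\{0,1\}$, so $c=0$. Thus the Hodge structure $N$ has type $(0,0)$, and there is a non-zero homomorphism $A_{y_i}\to A$.
\end{proof}

\begin{definition}
Let $\cT\subset\cM(\C)$ be the Tannakian subcategory generated by the motives of CM abelian varieties and by the following objects, for all $(H,Y)$ and all $y\in Y$ with $\MT(y)=H$:
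\[h_1(A_y)\quad\text{in types \tS{} and \tUo},\qquad\qquad \fe_y\quad\text{in type \tU}.\]
\end{definition}

\begin{proposition}\label{prop:full}
The category $\cT$ is Hodge-full.
\end{proposition}

\begin{proof}
Take pairwise non-isomorphic pairs $(H_i,y_i)$, for $1\le i\le m$, with $\MT(y_i)=H_i$. In types \tS{} and \tUo{} put $N_i=h_1(A_{y_i})$ and $D_i=H_i^\sco$. Otherwise put $N_i=\fe_{y_i}$ and $D_i=H_i$. Let $N_0=h_1(J)$, where $J\ne0$ is a CM abelian variety which contains, for each factor of type \tUo, an elliptic curve with CM by the corresponding field. It suffices to show that $\MT(N)=\cG(N)$ for $N=\bigoplus_{i\ge0}N_i$.

By Theorem \ref{thm:inputs}~i), $\cG(N_0)=\MT(N_0)$. This is a torus onto which $\MT(N)$ surjects. So we must show that
\[D=\ker\bigl(\cG(N)\to\cG(N_0)\bigr)\]
lies in $\MT(N)$.

We claim that $D\subset\prod_iD_i$. The group $D$ acts trivially on $\Q(1)$, so outside type \tUo{} this follows from \eqref{eq:lef}. In type \tUo{} we have $\fA=\End_\cK(V)$ and $A_y\sim B^n$, where $H_1(B,\Q)=V$ has signature $(p,q)$. We need $D$ to act on $V$ with $\cK$-determinant $1$.

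If $p=q$, this holds because the Weil classes of $B$ are algebraic, by Theorem \ref{thm:inputs}~ii). If $|p-q|=1$, let $\cK$ act on the elliptic curve $C\subset J$ in such a way that $B\times C$ is of Weil type. When $B\times C$ is a sixfold, rescale the polarisation of $C$ so that the Hermitian form of the product has discriminant $-1$. It is then hyperbolic, since such forms are classified by signature and discriminant. So $D$ fixes the Weil classes of $B\times C$. It acts trivially on $H_1(C,\Q)$, and the claim follows.

Now let $P\subset\prod_iH_i$ be the Mumford--Tate group of $\bigoplus_i\Lie H_i$. It is a quotient of $\MT(N)$ and surjects onto each $H_i$. So $P$ is adjoint, and each projection identifies one of its simple factors with $H_i$. If two projections used the same factor, we would get $(H_i,y_i)\cong(H_j,y_j)$. Hence $P=\prod_iH_i$.

It follows that $\MT(N)^\der\subset D\subset\prod_iD_i$ has the same dimension as the connected group $\prod_iD_i$. The three groups are therefore equal.
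\end{proof}

\begin{corollary}\label{cor:inT}
If every simple factor of $\MT(A)^\ad$ is of type \tS{} or \tUo, then $h_1(A)\in\cT$.
\end{corollary}

\begin{proof}
This is immediate from Lemma \ref{lem:class}.
\end{proof}

The generators of $\cT$ are attached to generic points. Functoriality requires control of the special points at which a morphism of Shimura data arrives.

\begin{lemma}\label{lem:special}
Let $(G',\X')$ be tractable, and let $f\colon(G',\X')\to(H,Y)$ be a morphism to a datum of type \tS{} or \tU. Let $x\in\X'$ satisfy $\MT(x)\supset G'^{\der}$, and put $y=f(x)$. Then $\fe_y\in\cT$. If $H$ is of type \tS{} or \tUo, then also $h_1(A_y)\in\cT$.
\end{lemma}

\begin{proof}
The group $\MT(A_y)^\ad$ is a product of some of the simple factors $H_j$ of $G'^{\ad}$. The image $y_j$ of $x$ in each has $\MT(y_j)=H_j$. If all these factors are of type \tS{} or \tUo, we are done by Corollary \ref{cor:inT}.

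Suppose then that one of them, $H_j$, is of type \tU{} but not \tUo. We use a subscript $j$ for the objects attached to it in Construction \ref{con:basic}. The map $H_j^\sco\to G'\to H$ lifts to $G_H$. By tractability, the centre $Z_j$ of $H_j^\sco$ maps trivially to $G'$, so it maps into the centre of $G_H$.

Decompose $V_{H,\C}=\bigoplus_\iota V_\iota$ according to the embeddings $\iota$ of $\cK$. Then $Z_j$ acts on each $V_\iota$ by a character. By Lemma \ref{lem:class}, every $H_j^\sco$-constituent of $V_\iota$ is trivial, or is the standard representation of one simple factor, or its dual. These have pairwise distinct central characters, because $n_j\ge3$. So each $V_\iota$ is isotypic. The $V_\iota$ are Galois conjugate and $H_j^\sco$ acts non-trivially on their sum, so no trivial constituent occurs.

By Lemma \ref{lem:class} again, $A_y$ is isogenous to a product of simple factors of $A_{y_j}$. As $H_j^\sco$ spans $\fA_j$, there is only one such factor $A_0$, and $H_1(A_0,\Q)$ is the simple $\fA_j$-module. In particular $\cK_j$ acts on $A_y$. Its eigenspaces in $V_{H,\C}$ are the $H_j^\sco$-isotypic components. It therefore acts by scalars on each $V_\iota$, which means that $\cK_j\subset\cK$.

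It follows that $\fe_y$ lies in the commutant of $\cK_j$ in $h_1(A_y)\ot h_1(A_y)^\vee$. The centre of $G_{H_j}$ acts on $H_1(A_y,\Q)$ through $\cK_j$, hence trivially on this commutant. So $\cG(h_1(A_{y_j}))$ acts on the commutant through its image $\cG(\fe_{y_j})$ in $H_j$. Thus $\fe_y\in\langle\fe_{y_j}\rangle\subset\cT$.

It remains to show that in this case $H$ is not of type \tS{} or \tUo. The first is impossible because $\cK$ contains the CM field $\cK_j$. In the second, $\cK_j=\cK$ is imaginary quadratic and $A_y\sim B^n$ with $\dim B=n\le6$. Write $B\sim A_0^m$. We have $\dim A_0=n_je$, where the index $e$ of $\fA_j$ divides $n_j\ge3$. So $mn_je\le6$ forces $e=1$. If $m=1$ then $H_j\cong H$, and if $m=2$ then $H_j$ comes from a Hermitian space of signature $(2,1)$ over $\cK$. Either way $H_j$ is of type \tUo, a contradiction.
\end{proof}

\section{Construction of the lift}

\begin{lemma}\label{lem:cover}
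Let $(G_1,\X_1)$ be a Shimura datum with reflex field $E_1$ and a faithful $V_1\in\Rep(G_1)^\AV$. Suppose given an isogeny $G_1^\der\to G^\der$ which identifies a component of $\X_1$ with a component $\X^+$ of $\X$. Then for each integer $d\ge1$ there is a Shimura datum $(G_2,\X_2)$, with morphisms to $(G,\X)$ and $(G_1,\X_1)$, such that:
\begin{enumerate}[i)]
\item $G_2^\der=G_1^\der$, and $\X^+$ is a component of $\X_2$;
\item its reflex field lies in $EE_1(\sqrt{-d})$;
\item there is $V_0\in\Rep(G_2)^\AV$ with kernel exactly $G_2^\der$.
\end{enumerate}
In particular $V_0\oplus V_1$ is a faithful representation of $G_2$.
\end{lemma}

\begin{proof}
Let $G_3$ be the identity component of $G\times_{G^\ad}G_1$. Its derived group is the graph of the isogeny. The points of $\X^+$ define a Shimura datum for $G_3$ with reflex field $EE_1$.

Put $T=G_3/G_3^\der$. By our standing assumption on centres, $T$ splits over a CM field and has rational weight. Let $L$ be obtained by adjoining $\sqrt{-d}$ to the field of definition of the Hodge cocharacter $\xi_T$. It is a CM subfield of $EE_1(\sqrt{-d})$.

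The Serre torus $T_L$ has as characters the functions $a\colon\Hom(L,\C)\to\Z$ for which $a(\iota)+a(\bar\iota)$ is constant. Its Hodge cocharacter is evaluation at the given embedding, and is defined over $L$. Sending a character $\chi$ of $T$ to the function $\iota\mapsto\langle\chi,\iota\xi_T\rangle$ defines a homomorphism $T_L\to T$ which respects Hodge cocharacters.

Take $G_2=G_3\times_TT_L$. It is an extension of $T_L$ by $G_1^\der$, and it satisfies i) and ii). The characters of $T_L$ are generated by the characteristic functions of the CM types of $L$. Their sum is a faithful rational representation $V_0$ of $T_L$ of type $\{(-1,0),(0,-1)\}$, which gives iii).
\end{proof}

The auxiliary data may have reflex fields larger than $E$. We return to $E$ by using two values of $d$.

\begin{proposition}\label{prop:lift}
Let $\cC$ be Hodge-full. Suppose that for every $d\ge1$ there are a datum $(G_2,\X_2)$ as in Lemma \ref{lem:cover}, with reflex field in $E(\sqrt{-d})$, and a representation $U$ of $G_2$, such that:
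\begin{enumerate}[a)]
\item the kernel of $U$ maps trivially to $G$;
\item at each neat level $K_2$, we have $\mu_{G_2}(U)\cong r(N)$ for some $N\in\cM^\cC(\Sh_{K_2}(G_2,\X_2))$.
\end{enumerate}
Then there is a $\ot$-functor $m_G\colon\Rep(G)\to\cM^\cC(S)$ with a $\ot$-isomorphism $r\circ m_G\cong\mu_G$, unique up to unique isomorphism.

Moreover, for $W\in\Rep(G)$ and every $s=[x,g]\in S(\C)$, the fibre $m_G(W)_s$ lies in the Tannakian category generated by fibres of $N$ at points $[x_2,g_2]$ for which $x_2$ maps into $G(\Q)x$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:ff}, existence and uniqueness follow once each $\mu_G(W)$ is shown to lie in the essential image of $\cM^\cC(S)$.

Fix $d$ and put $k=E(\sqrt{-d})$. Every component of $S(\C)$ is the image of $\X^+\times\{g\}$ for some $g\in G(\Af)$. For small $K_2$ we have a morphism
\[\Sh_{K_2}(G_2,\X_2)_k\longrightarrow\Sh_{gKg^{-1}}(G,\X)_k\xrightarrow{\ \cdot g\ }S_k.\]
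It is finite \'etale, because on components it is a map between quotients of $\X^+$ by torsion-free arithmetic groups. Taking a disjoint union over finitely many $g$, we get a finite \'etale surjection of $k$-schemes $\pi\colon\widetilde S\to S_k$ with $\pi^*\mu_G(W)\cong\mu_{G_2}(W)$.

By a), $W$ is a representation of the image of $G_2$ in $\GL(U)$. So it is a summand of a finite sum $t(U)$ of spaces $U^{\ot a}\ot U^{\vee\ot b}$. Hence $\mu_G(W)_k$ is a summand of $\pi_*\pi^*\mu_G(W)_k$, which is a summand of $r(\pi_*t(N))$. By Lemma \ref{lem:etale}, $\pi_*t(N)$ lies in $\cM^\cC(S_k)$. The projector is therefore algebraic, by Corollary \ref{cor:ff}. Its image is an object $M_d\in\cM^\cC(S_k)$ realising $\mu_G(W)_k$, whose fibres are as described in the statement.

Now choose $d_1,d_2$ such that $k'=E(\sqrt{-d_1},\sqrt{-d_2})$ has degree $4$ over $E$. By Corollary \ref{cor:ff}, the base changes of $M_{d_1}$ and $M_{d_2}$ to $S_{k'}$ are canonically isomorphic. Call this object $M$. Its $\ell$-adic realisations come from sheaves on $S$, so they carry a descent datum $(c_\rho)$ for $\Gal(k'/E)$.

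If $\rho$ fixes $\sqrt{-d_i}$, then $c_\rho$ is the realisation of an isomorphism $\rho^*M\to M$, because $M$ comes from $M_{d_i}$. These elements generate the Galois group, so every $c_\rho$ is the realisation of such an isomorphism. The cocycle condition holds in $\cM(S_{k'})$ because the $\ell$-adic realisation is faithful. By Lemma \ref{lem:etale}, $M$ descends to $S$. The descended object has the same complex fibres as $M$, and realises $\mu_G(W)$.
\end{proof}

\begin{construction}\label{con:main}
Let $(G,\X)$ be tractable, with $G^\ad=\prod_iH_i$. We apply Proposition \ref{prop:lift} with $\cC=\cT$. Take
\[G_1=\prod_iG_{H_i},\qquad V_1=\bigoplus_iV_{H_i}.\]
Then $G_1^\der$ is simply connected, and $E_1\subset E$ by Construction \ref{con:basic}. Let $I$ be the set of $i$ for which $H_i$ is of type \tS{} or \tUo. Put
\[U=V_0\oplus\bigoplus_{i\in I}V_{H_i}\oplus\bigoplus_{i\notin I}\fA_i,\]
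where $G_2$ acts on $\fA_i$ by conjugation. The kernel of $U$ is the product of the centres of the $H_i^\sco$ for $i\notin I$. So a) holds by tractability.

For b), let $N$ be the sum of $h_1(A_{V_0})$, of the $h_1(A_{V_{H_i}})$ for $i\in I$, and of the commutants of $\fA_i$ in $h_1(A_{V_{H_i}})\ot h_1(A_{V_{H_i}})^\vee$ for $i\notin I$. These commutants are summands, as $\fA_i$ is a separable algebra. By \eqref{eq:AV}, $N$ realises $\mu_{G_2}(U)$. Its fibre at $[x_2,g_2]$ is
\begin{equation}\label{eq:fibre}
h_1(J)\oplus\bigoplus_{i\in I}h_1(A_{y_i})\oplus\bigoplus_{i\notin I}\fe_{y_i},
\end{equation}
where $J$ is a CM abelian variety and the $y_i$ are the images of $x_2$. At a very general point this lies in $\cT$.

We obtain $m_G\colon\Rep(G)\to\cM^\cT(S)$, which by uniqueness is independent of all choices. We define $\mu_G^\mot=\cI\circ m_G$.
\end{construction}

\section{Compatibility with base change}

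If $(G,\X)$ has a PEL-datum with standard representation $V$, then Ancona's functor has the form $\Anc_G=\cI\circ a_G$. Here $a_G\colon\Rep(G)\to\cM(S)$ is a $\ot$-functor with $r\circ a_G\cong\mu_G$ and $a_G(V)=h_1(A_V)$, and endomorphisms of $V$ act through $A_V$. See \cite[Thm.~8.6]{Anc} and \cite[\S\S8, 10]{Tor}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
i) Let $W\in\Rep(G)$. We claim that $f^*m_G(W)$ lies in $\cM^\cT(S')$. Let $s'=[x,g]$ be a very general point of $S'(\C)$. By Proposition \ref{prop:lift}, the fibre of $m_G(W)$ at $f(s')$ lies in the category generated by objects \eqref{eq:fibre} in which each $y_i$ is $H_i(\Q)$-conjugate to the image of $f(x)$. Such conjugation does not change the isomorphism class of $(H_i,y_i)$. So Lemma \ref{lem:special}, applied to the composites $G'\to G\to H_i$, proves the claim.

The $\ot$-functors $f^*\circ m_G$ and $m_{G'}\circ f^*$ thus both take values in $\cM^\cT(S')$. By Corollary \ref{cor:ff}, the base change isomorphism $f^*\circ\mu_G\cong\mu_{G'}\circ f^*$ lifts uniquely to an isomorphism between them. As $r$ is faithful, the lift is natural, monoidal and compatible with composition. Applying $\cI$ gives $\lambda_f$. Hecke translations are finite \'etale, so they preserve the categories $\cM^\cT$, and the same argument applies.

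ii) Let $V\in\Rep(G)^\AV$, and let $A$ be a very general fibre of $A_V$. The simple factors of $\MT(A)^\ad$ are factors of $G^\ad$. If one of them is of type \tU, then Lemma \ref{lem:class} shows that the centre of its simply connected cover acts non-trivially on $V$. By tractability that factor is of type \tUo. So $h_1(A_V)\in\cM^\cT(S)$ by Corollary \ref{cor:inT}. Corollary \ref{cor:ff} then identifies $h_1(A_V)$ with $m_G(V)$, naturally in $V$.

If $V$ is the standard representation of a PEL-datum, every object of $\Rep(G)$ is a summand of a tensor construction in $V$. So $a_G$ takes values in $\cM^\cT(S)$, and it agrees with $m_G$ by uniqueness.
\end{proof}

\begin{remark}
Extending scalars and splitting idempotents gives Theorem \ref{thm:main} with coefficients in any number field.
\end{remark}

\begin{definition}
Let $f\colon(G',\X')\to(G,\X)$ be a morphism of data with PEL-data, with standard representations $V'$ and $V$. We call $f$ \emph{weakly admissible} if there is a subrepresentation $V''\subset V'$ with the following properties.
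\begin{enumerate}[a)]
\item If $G''$ is the image of $G'$ in $\GL(V'')$, then all simple factors of $G''^{\ad}$ are of type \tS{} or \tUo.
\item $f^*V$ is a summand of $U_0\oplus(U_1\ot V')$ for some $U_0,U_1\in\Rep(G'')$, with $U_1$ of Hodge type $(0,0)$.
\end{enumerate}
\end{definition}

The choice $V''=0$ gives exactly the admissible morphisms. Under the hypothesis of Theorem \ref{thm:anc}, the choice $V''=V'$ shows that every $f$ is weakly admissible.

\begin{theorem}\label{thm:weak}
If $f$ is weakly admissible, there is a canonical $\ot$-isomorphism $f^*\circ\Anc_G\cong\Anc_{G'}\circ f^*$ whose realisation is the base change isomorphism of the canonical construction.
\end{theorem}

\begin{proof}
We must show that the base change isomorphism $r(f^*a_G(W))\to r(a_{G'}(f^*W))$ is algebraic for all $W$. It is natural and monoidal in $W$, so it suffices to treat $W=V$. By Lemma \ref{lem:spread} we may pass to a very general point $s$ of $S'(\C)$. The source is then $h_1$ of an abelian variety. Morphisms of Hodge structures between such objects are algebraic, so it is enough to show that $a_{G'}(f^*V)_s$ is also $h_1$ of an abelian variety.

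By Corollary \ref{cor:inT}, $a_{G'}(V'')_s=h_1(A_{V'',s})$ lies in $\cT$. Hence so do $a_{G'}(U_0)_s$ and $a_{G'}(U_1)_s$. The latter is a sum of copies of the unit object, by Proposition \ref{prop:full}. So each simple summand $M$ of $a_{G'}(f^*V)_s$ occurs in $h_1(A_{V',s})$ or in $a_{G'}(U_0)_s$.

In the first case $M$ is $h_1$ of a factor of $A_{V',s}$. In the second, its realisation is $H_1(B,\Q)$ for an abelian variety $B$ such that $\MT(B)^\ad$ is a quotient of $G''^{\ad}$. Then $M$ and $h_1(B)$ both lie in $\cT$, so they are isomorphic.
\end{proof}

\section{Shimura data of type $A$}\label{sec:typeA}

Here we prove Theorem \ref{thm:typeA}. The Hodge conjecture is avoided by lifting the derived group and the centre separately. A subscript $F$ on a category means that we extend scalars to $F$ and split idempotents.

\begin{lemma}
If the components of $\X$ are complex balls of positive dimension, then $G^\ad$ is of Dynkin type $A$ and the centre of $G$ is connected.
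\end{lemma}

\begin{proof}
The group $G^\ad$ is $\Q$-simple, and its only non-compact real factor is some $\PU(n,1)$. The character group of the centre is the character group of a maximal torus modulo the root lattice. So we must show that a character $\lambda$ in the rational span of the roots lies in the root lattice.

Such a $\lambda$ pairs integrally with the coroots, and with the images in $G^\ad$ of the Hodge cocharacter and its Galois conjugates. These images include an extremal fundamental coweight of each simple factor. In type $A$, such a coweight generates the coweight lattice modulo coroots. So $\lambda$ pairs integrally with all coweights, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typeA}]
\emph{Auxiliary data.} Construction \ref{con:basic} extends to any simple factor $H$ of Dynkin type $A$, at the cost of making choices. For type $A_1$ we first tensor the quaternion algebra with a totally imaginary quadratic extension of its centre. At each compact place we let $h_y$ be central, using one of the two complex embeddings of $\cK$.

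Let $G_1\subset\prod_iG_{H_i}$ be the subgroup on which the multipliers agree. It carries a Shimura datum of PEL-type with standard representation $V_1=\bigoplus_iV_{H_i}$, and $G_1^\der$ is simply connected. (If $G$ is a torus, take $G_1$ trivial.) Let $G_2$ and $V_0$ be as in Lemma \ref{lem:cover}.

The centre $Z(G)$ is a torus, so its character group is free. Hence, over a number field $F$ which splits all our groups, the map $Z(G_1^\der)\to Z(G)$ extends to $Z(G_1)$. This extends $G_1^\der\to G^\der$ to a homomorphism $\varphi\colon G_{1,F}\to G_F$ over $G^\ad$. For an element of $G_2$ with images $g$ and $g_1$, the formula $g\varphi(g_1)^{-1}$ defines a homomorphism
\[\delta\colon G_{2,F}\longrightarrow Z(G)_F\]
which is trivial on $G_2^\der$. If $W\in\Rep_F(G)$ has central character $\chi$, then
\begin{equation}\label{eq:twist}
W\cong\varphi^*W\ot(\chi\circ\delta)\quad\text{as representations of }G_{2,F}.
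\end{equation}

Each character $\chi\circ\delta$ is a product of powers of characters occurring in $V_{0,F}$. These last are realised by summands, cut out by endomorphisms, of $h_1(J)_F$ for a CM abelian variety $J/\Qbar$. Choose such a product for each element of a basis of the characters of $Z(G)$. Extending multiplicatively, we get a $\ot$-functor $\chi\mapsto L_\chi\in\cM(\Qbar)_F$, where $L_\chi$ realises the constant Hodge structure $\chi\circ\delta$.

\emph{A lift on a cover.} Let $S^0$ be a component of $S_{\Qbar}$. Then $S^0(\C)=\Gamma\backslash\X^+$, where $\Gamma$ is the stabiliser of $\X^+$ in $G(\Q)\cap gKg^{-1}$ for some $g$. Neatness and the standing assumption on centres give $\Gamma\subset G^\der(\Q)$.

The compact group $gKg^{-1}$ acts on $G_2(\Af)$ through $G^\ad(\Af)$. Choose a small neat level $K_2$ stable under this action. The component $S^1$ of $\Sh_{K_2}(G_2,\X_2)_{\Qbar}$ given by $\X^+\times\{1\}$ is then a finite Galois cover of $S^0$, whose group is a quotient of $\Gamma$.

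Pull back $a_{G_1}$ to $S^1$, and put
\[\Phi(W)=a_{G_1}(\varphi^*W)\ot L_\chi\]
for $W$ with central character $\chi$. Every representation is canonically a sum of such $W$, so this defines a $\ot$-functor $\Rep_F(G)\to\cM(S^1)_F$. By \eqref{eq:twist} it realises the pullback of $\mu_G$.

\emph{Descent.} On $\mu_G(W)|_{S^1}$, the descent datum for $S^1\to S^0$ is given by $(x,w)\mapsto(\gamma x,\gamma w)$ for $\gamma\in\Gamma$. We claim that it is algebraic. This may be checked after extending the coefficients to $\Qbar$.

Lift $\gamma$ to $\tilde\gamma\in G_1^\der(\Qbar)$. For $U\in\Rep_{\Qbar}(G_1)$, the map $(x,u)\mapsto(\gamma x,\tilde\gamma u)$ gives an isomorphism
\[c_U\colon\mu_{G_1}(U)\longrightarrow\gamma^*\mu_{G_1}(U)\]
on $S^1$, natural and monoidal in $U$. On $V_1$, the element $\tilde\gamma$ intertwines the action of $G_1$ with its twist by the automorphism $\ad(\gamma)$. This automorphism is defined over $\Q$, so $\tilde\gamma$ is a $\Qbar$-linear combination of rational intertwiners. Each rational intertwiner gives a morphism of variations of Hodge structure, hence an element of $\Hom(A_{V_1},\gamma^*A_{V_1})\ot\Q$. So $c_U$ is algebraic for $U=V_1$, and therefore for all $U$.

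Since $\varphi(\tilde\gamma)=\gamma$, the descent datum on $\mu_G(W)$ is $c_{\varphi^*W}$ tensored with the identity of the constant object $L_\chi$. This proves the claim. By faithfulness of $r$, the lifted descent datum is a cocycle and is natural and monoidal in $W$. So $\Phi$ descends to $S^0$ by Lemma \ref{lem:etale}. We do this on each component and compose with $\cI$.
\end{proof}

\section{Relation with the Hodge conjecture}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
i) Assume the Hodge conjecture for abelian varieties, so that $\cC=\cM(\C)$ is Hodge-full. Let $(G,\X)$ be of abelian type, and fix $d\ge1$.

Let $H$ be a simple factor of $G^\ad$, obtained by restriction of scalars from a totally real field $F_0$. Apply \cite[Prop.~2.3.10]{Del} with the extension $F_0(\sqrt{-d})$, choosing above each compact place the embedding which fixes $\sqrt{-d}$. This gives a datum of Hodge type with adjoint group $H$. Its reflex field is generated by that of $H$ and the field of definition of the chosen set of embeddings, so it lies in $E(\sqrt{-d})$. Its derived group is the largest cover of $H$ which occurs for data of Hodge type \cite[2.3.7--2.3.8]{Del}.

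As $(G,\X)$ is of abelian type, the product $G_1$ of these data satisfies the hypothesis of Lemma \ref{lem:cover}. Proposition \ref{prop:lift} applies with $U=V_0\oplus V_1$ and $N=h_1(A_U)$. Since now $\cM^\cC(S)=\cM(S)$, all the compatibilities in Theorem \ref{thm:main} follow from Corollary \ref{cor:ff}.

Conversely, let $A$ be a complex abelian variety. Let $(G,\X)$ be its Mumford--Tate datum, with base point $h$, and put $V=H_1(A,\Q)$. Suppose that Torzewski's functor extends to a motivic lift. Let $\psi\in V^{\ot2}(-1)$ be the algebraic class dual to a polarisation, and let $t\in V^{\ot2p}(-p)$ be any Hodge class. Both $t$ and $\psi^{\ot p}$ are $G$-invariant, so some $G$-endomorphism $e$ of $V^{\ot2p}$ sends $\psi^{\ot p}$ to $t$. The lift of $e$ is an endomorphism of $h_1(A_V)^{\ot2p}$. The fibre of $A_V$ at $[h,1]$ is isogenous to $A$, so $t=e(\psi^{\ot p})$ is algebraic.

ii) Let a CM field $\cK$ act on $A$ with signature $(n,n)$ at every place, and put $V=H_1(A,\Q)$. A compatible polarisation gives a PEL-datum with group $G=\GU(V)$, multiplier $\nu$ and base point $h$. The representation $\chi=\bigwedge_\cK^{2n}V(-n)$ is the space of Weil classes. The group $G$ acts on it through $\det_\cK\cdot\nu^{-n}$, which takes values in the norm one elements of $\cK$ and is trivial on the image of $h$. Therefore
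\[f(g)=\det\nolimits_\cK(g)\,\nu(g)^{-n}g\]
is an endomorphism of $(G,\X)$ which fixes $h$, and $f^*V=V\ot_\cK\chi$.

Under either hypothesis there is a motivic lift $\Phi$ with $\Phi(V)=h_1(A_V)$ and $\Phi(f^*V)\cong f^*h_1(A_V)$. Taking fibres at $[h,1]$ gives an isomorphism in $\cM(\C)$,
\[\theta\colon h_1(A)\xrightarrow{\ \sim\ }h_1(A)\ot_\cK\mathfrak{w},\qquad\mathfrak{w}=\textstyle\bigwedge_\cK^{2n}h_1(A)(-n).\]
Here we use that the fibre of $\Phi(\nu)$ is the summand of $h_1(A)^{\ot2}$ spanned by the polarisation, which is the Tate motive.

Let $w$ be a non-zero Weil class. The map $v\mapsto v\ot w$ is an isomorphism of Hodge structures $V\to V\ot_\cK\chi$. It differs from $\theta$ by an automorphism of the Hodge structure $V$, so it is algebraic. Its partial trace over $V$ is the class $2n\,w$, which is therefore algebraic as well.
\end{proof}

\begin{remark}
Part ii) explains the condition on $H^\sco\to G$ in Definition \ref{def:tractable}: without it, Theorem \ref{thm:main} would imply the algebraicity of all Weil classes. The other restrictions in that definition are those needed for Lemma \ref{lem:class}. When there are compact factors, or when all signatures are $(n-1,1)$ or $(1,n-1)$ with $n\ge4$, further abelian varieties have the same adjoint Mumford--Tate group. We do not know how to relate them to one another by algebraic cycles.
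\end{remark}

\end{document}
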